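\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Study of $J/\psi\to D_{s,d}V$ decays with lattice QCD and heavy quark spin symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $J/\psi\to D_{s,d}V$ decays ($V=\rho$, $K^\ast$) are calculated without a model for meson wave functions. Spin symmetry and the axial Ward identity fix the longitudinal amplitude in terms of the transverse ones, which are taken from lattice QCD. Assuming factorization, we find ${\cal B}r(J/\psi\to D_s\rho+{\rm c.c.})=(1.20\pm0.17)\,a_1^2\times10^{-9}$. For $a_1=1.15\pm0.12$ this is $(1.6\pm0.4)\times10^{-9}$, half the perturbative QCD prediction. Its ratio to the semileptonic rate is $(2.20\pm0.09)\,a_1^2$. Without factorization, spin symmetry limits this mode to one third of the inclusive $c\to su\bar d$ rate, or $3.4\times10^{-9}$ at leading order.
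\end{abstract}
\maketitle

\section{Introduction}

The $J/\psi$ is the lightest vector $c\bar c$ state. Its quarks move slowly, so their spins almost decouple from the gluon field. It cannot decay into a pair of charmed mesons, and its width is only 92.6 keV \cite{pdg}. One of its quarks therefore decays weakly with a probability of order $10^{-8}$. Among final states with a pseudoscalar charmed meson, $D_s\rho$ is expected to be the most frequent.

Experimentally, BESIII has used $10^{10}$ events to obtain ${\cal B}r(J/\psi\to D_s^-\rho^++{\rm c.c.})<8.0\times10^{-7}$ \cite{bes}. A super tau-charm facility may approach $10^{-9}$ \cite{review}. Whether it sees a signal will depend on factors of two in the rate.

Theoretically, these decays have been treated with quark models \cite{sanchis,bsw,bs}, QCD sum rules \cite{sr}, QCD factorization \cite{qcdf} and the perturbative QCD (pQCD) approach \cite{pqcd}. Published values for $D_s\rho$ range from $1.3\times10^{-9}$ to $5.1\times10^{-9}$ or more. The pQCD value, $3.33\times10^{-9}$, is presented by its authors as an order of magnitude estimate. The most recent calculation we know of uses a relativistic quark model \cite{rqm}. None of these works uses lattice form factors, and none bounds the nonfactorizable amplitude. Meanwhile, the $J/\psi\to D_{s,d}$ form factors have been computed on the lattice for semileptonic decays \cite{lat}, and the inclusive weak width has been evaluated \cite{incl}.

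Here we derive two consequences of spin symmetry and combine them with these inputs. The first, Eq.~(\ref{third}), bounds the rate without factorization. The second, Eq.~(\ref{h0}), gives the longitudinal amplitude, for which the published lattice result turns out to be ambiguous. Section~\ref{sec2} contains the derivations, section~\ref{sec3} the numerical results, and section~\ref{sec4} a summary. The appendices give intermediate values for checking by hand.

\section{Theoretical framework}
\label{sec2}

\subsection{The effective Hamiltonian}

Neglecting the CKM-suppressed penguin operators, one has \cite{bbl}
\begin{equation}
{\cal H}_{\rm eff}=\frac{G_F}{\sqrt2}\sum_{q,q'=d,s}V_{cq}^\ast V_{uq'}
\Big\{C_1(\bar q_\alpha c_\alpha)(\bar u_\beta q'_\beta)
+C_2(\bar q_\alpha c_\beta)(\bar u_\beta q'_\alpha)\Big\}+{\rm h.c.},
\end{equation}
where each bracket is a $V-A$ current and $\alpha,\beta$ are color indices. We follow the decay of the $c$ quark, with $\bar c$ as spectator. The decay of $\bar c$ gives the conjugate final state.

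\subsection{Hadronic matrix elements}

For a large number of colors $N_c$, the light current creates the state $X=\rho,K^\ast$ independently of the $J/\psi\to D_q$ transition \cite{bgr}. Corrections of relative order $1/N_c^2$ are customarily absorbed into a constant $a_1$. We call this assumption factorization.

A spin-one state of mass $\sqrt s$ couples through the same transverse tensor as a massless lepton pair. Let $S_X(s)$ be the ratio of the two spectral functions, including $|V_{uq'}|^2$. Then \cite{bjorken,llw}
\begin{align}
\frac{d{\cal B}r(J/\psi\to D_qX)}{ds}&=a_1^2\,S_X(s)\,\frac{d{\cal B}r(J/\psi\to D_qe\nu)}{ds},\label{fact}\\
\frac{d{\cal B}r(\tau\to X\nu)}{ds}&=\frac{2{\cal B}_e}{m_\tau^2}\,k(s)\,S_X(s),\qquad
k(s)=\Big(1-\frac{s}{m_\tau^2}\Big)^2\Big(1+\frac{2s}{m_\tau^2}\Big),\label{tau}
\end{align}
with ${\cal B}_e={\cal B}r(\tau\to e\nu\bar\nu)$. Thus $\tau$ data replace the decay constant and distribution amplitudes of the light meson. Electroweak corrections of about 2\% are neglected.

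\subsection{Kinematic variables}

Let $M$ and $m$ be the $J/\psi$ and $D_q$ masses, $Q$ the momentum transfer, and $s=Q^2$. In the $J/\psi$ rest frame, with the recoil along $z$,
\begin{equation}
p=\frac{\sqrt{(s_--s)(s_+-s)}}{2M},\qquad
Q^0=\frac{M^2-m^2+s}{2M},\qquad s_\pm=(M\pm m)^2 .
\end{equation}
The transverse helicity amplitudes are $H_\pm=H_\parallel\pm H_\perp$. Here $H_\parallel$ comes from the axial current $A^\mu=\bar q\gamma^\mu\gamma_5c$ and $H_\perp$ from the vector current $V^\mu=\bar q\gamma^\mu c$. In terms of the form factors of Ref.~\cite{lat},
\begin{equation}
H_\parallel=F_1(s),\qquad H_\perp=\frac{p}{m}F_0(s).
\end{equation}
For a helicity-zero $J/\psi$, the vector $\langle A^\mu\rangle$ lies in the $(t,z)$ plane. Its components parallel and orthogonal to $Q$ are $H_t$ and $H_0$. For one charge state,
\begin{equation}
\frac{d{\cal B}r(J/\psi\to D_qe\nu)}{ds}=N_q\,w(s),\qquad
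N_q=\frac{G_F^2|V_{cq}|^2}{288\pi^3M^2\Gamma_\psi},
\end{equation}
\begin{equation}
w(s)=p\,s\,\big(2H_\parallel^2+2H_\perp^2+H_0^2\big).
\label{wdef}
\end{equation}

\subsection{Spin wave functions}

The chromomagnetic couplings of $c$ and $\bar c$ are suppressed by $1/m_c$. Dropping them defines the spin symmetry limit, which is suited to a transition with small recoil \cite{jlms,sanchis}. The $J/\psi$ is then a spin triplet of $c$ and $\bar c$. The degenerate $D_q$ and $D_q^\ast$ are the singlet and triplet formed by $\bar c$ and a light cloud of spin $1/2$:
\begin{equation}
\Phi_\psi=\frac{\vec\sigma\cdot\vec\epsilon}{\sqrt2},\qquad
\Phi_D=\frac{1}{\sqrt2},\qquad
\Phi_{D^\ast}=\frac{\vec\sigma\cdot\vec\epsilon\,'}{\sqrt2}.
\end{equation}
The second index of each matrix is the spectator spin.

Fix the momenta and helicities of all other final particles $X$. Neither the weak operator nor the strong interaction acts on the spectator spin. The whole decay is therefore described by one $2\times2$ matrix $T=T_0+\vec T\cdot\vec\sigma$, which maps the spin of $c$ to that of the cloud. The amplitudes are ${\rm Tr}[\Phi_f^\dagger T\Phi_\psi]$, that is,
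\begin{equation}
{\cal A}(D_qX)=\vec T\cdot\vec\epsilon,\qquad
{\cal A}(D_q^\ast X)=T_0\,\vec\epsilon\,'^\ast\!\cdot\vec\epsilon
+i\,\vec T\cdot(\vec\epsilon\times\vec\epsilon\,'^\ast).
\label{trace}
\end{equation}
Summed over polarizations, their squares are $|\vec T|^2$ and $3|T_0|^2+2|\vec T|^2$. The two phase spaces coincide in this limit, so for every $X$
\begin{equation}
\Gamma(J/\psi\to D_q^\ast X)\ \ge\ 2\,\Gamma(J/\psi\to D_qX).
\label{two}
\end{equation}
The factor 2 is optimal. A transversely polarized $V$ requires a spin flip, so $T_0=0$ and equality holds.

Both $D_s\rho$ and $D_s^\ast\rho$ belong to the inclusive $c\to su\bar d$ channel. It follows that
\begin{equation}
{\cal B}r(J/\psi\to D_s\rho)\ \le\ \tfrac13\,{\cal B}r(J/\psi;\,c\to su\bar d).
\label{third}
\end{equation}
Nothing was assumed about $T$. It includes all gluon exchange with the $\rho$ and all rescattering. The same bound holds for the sum of all modes in this channel with a directly produced pseudoscalar charmed meson.

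\subsection{Decay amplitudes}

We now apply Eq.~(\ref{trace}) to the currents. In the Dirac representation the static $c$ field has only upper components $\varphi$. Denote the upper and lower components of the light field by $q_+$ and $q_-$. With $P=\bar q\gamma_5c$,
\begin{equation}
A^i=q_+^\dagger\sigma^i\varphi,\qquad
V^i=q_-^\dagger\sigma^i\varphi,\qquad
A^0=-P=q_-^\dagger\varphi .
\end{equation}
The field $\varphi$ carries the spin of $c$. Hence $q_\pm^\dagger\Gamma\varphi$ has $T=K_\pm\Gamma$, with matrices $K_\pm$ that do not depend on $\Gamma$.

Rotations about $z$ require $K_\pm$ to commute with $\sigma_z$. A reflection in a plane containing $z$ reverses $\sigma_z$ and the relative sign of $q_+$ and $q_-$. Therefore $K_+=\xi_1$ and $K_-=\xi_2\sigma_z$, with two functions $\xi_{1,2}(s)$, as for $B_c$ decays \cite{jlms}. Equation~(\ref{trace}) gives
\begin{equation}
\langle\vec A\rangle=\xi_1\vec\epsilon,\qquad
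\langle\vec V\rangle=i\xi_2\,\vec\epsilon\times\hat z,\qquad
\langle A^0\rangle=-\langle P\rangle=\xi_2\epsilon_z .
\label{comp}
\end{equation}
Transverse polarizations give $|H_\parallel|=|\xi_1|$ and $|H_\perp|=|\xi_2|$. For helicity zero, $\langle A^\mu\rangle=(\xi_2,0,0,\xi_1)$. Comparing its Lorentz square in the two bases yields
\begin{equation}
H_0^2-H_t^2=H_\parallel^2-H_\perp^2 .
\label{rel1}
\end{equation}
The Ward identity $\partial_\mu A^\mu=i(m_c+m_q)P$, together with $|\langle P\rangle|=|H_\perp|$, yields
\begin{equation}
\sqrt s\,|H_t|=\hat m\,|H_\perp|,\qquad
\hat m=m_c\Big(1+\frac{2\alpha_s}{3\pi}\Big)+m_q .
\label{rel2}
\end{equation}
Here $m_c$ is the pole mass, and the bracket is the ratio of one-loop matching factors \cite{neubert}. Eliminating $H_t$, we obtain
\begin{equation}
H_0^2=H_\parallel^2+\Big(\frac{\hat m^2}{s}-1\Big)H_\perp^2,\qquad
w(s)=p\,\big[3sH_\parallel^2+(\hat m^2+s)H_\perp^2\big].
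\label{h0}
\end{equation}
This has the required limit $|H_0|=|H_\parallel|$ at zero recoil.

The velocity assigned to the static quark is arbitrary up to terms of order $p/m_c$ \cite{rpi}. Changing it boosts Eq.~(\ref{comp}) along $z$. Equations (\ref{rel1}) and (\ref{rel2}) contain only quantities invariant under such boosts, so this part of the $1/m_c$ correction cancels. Other corrections remain, and we estimate them by varying $\hat m$ by 20\%. The use of spin symmetry together with equations of motion goes back to Ref.~\cite{iw}, and similar relations were obtained in constituent models of $B$ decays \cite{stech}.

Equation~(\ref{rel2}) can be tested in $B_c\to J/\psi$, which also has a charm spectator. In conventional form factors it reads $A_0/V=(m_b+m_c)/(m_{B_c}+m_\psi)\simeq0.67$ at tree level. Lattice QCD gives $A_0(0)\simeq0.48$ and $V(0)\simeq0.73$ \cite{hpqcd}, a ratio of 0.66. The Born result of nonrelativistic QCD, $A_0/V=(m_b+m_c)/(m_b+3m_c)$ \cite{shi}, satisfies the relation exactly.

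\section{Numerical results and discussion}
\label{sec3}

Combining Eqs.~(\ref{fact}) and (\ref{tau}) and adding the conjugate mode, we have
\begin{equation}
{\cal B}r=2a_1^2\,N_q\,Z_V\,\eta\;w(m_V^2),\qquad
Z_V=\frac{m_\tau^2\,{\cal B}r(\tau\to V\nu)}{2{\cal B}_e\,k(m_V^2)} .
\label{br}
\end{equation}
The finite-width factor $\eta$ is the average of $w/k$ over the $\tau\to V\nu$ mass spectrum, divided by its value at $m_V^2$. It is evaluated for the $\rho$ in Appendix~\ref{appA} and set to 1 for the $K^\ast$.

Table~\ref{in} lists the inputs and Table~\ref{out} the results. Our range for $a_1$ extends from $C_1+C_2/3=1.03$ at $\mu=M$ \cite{incl} to the large-$N_c$ value 1.27 \cite{rqm}. We add the lattice errors linearly, which covers any correlation between them.

\begin{table}[ht]
\caption{Input parameters. Dimensionful quantities are in powers of GeV.}
\label{in}
\begin{ruledtabular}
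\begin{tabular}{l}
$M=3.0969$,\ $m_{D_s}=1.96835$,\ $m_{D_d}=1.86966$,\ $\Gamma_\psi=9.26(17)\times10^{-5}$ \cite{pdg}\\
$m_\rho=0.7753$,\ $\Gamma_\rho=0.149$,\ $m_{K^\ast}=0.8917$,\ $m_\tau=1.7769$ \cite{pdg}\\
$G_F=1.16638\times10^{-5}$,\ $|V_{cs}|=0.9735$,\ $|V_{cd}|=0.2250$,\ $|V_{ud}|=0.9743$ \cite{pdg}\\
${\cal B}_e=17.82\%$,\ ${\cal B}r(\tau\to\pi\pi^0\nu)=25.49(9)\%$,\ ${\cal B}r(\tau\to K^\ast\nu)=1.20(7)\%$ \cite{pdg}\\ \hline
$F_1^{D_s}=2.62(4)+0.57(11)s+0.19(10)s^2$,\ $F_0^{D_s}=3.38(5)+1.29(20)s+0.10(19)s^2$ \cite{lat}\\
$F_1^{D_d}=2.29(6)+0.46(13)s+0.27(9)s^2$,\ $F_0^{D_d}=2.78(15)+2.37(58)s-0.48(46)s^2$ \cite{lat}\\ \hline
$\hat m=1.7$ for $D_s$ and $1.6$ for $D_d$, from $m_c=1.48$, $\alpha_s=0.35$, $m_s=0.1$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[ht]
\caption{Charge-summed branching ratios and polarization fractions. In the column ${\cal B}r/a_1^2$, the first error comes from lattice and experimental inputs and the second from $\hat m$. The next column uses $a_1=1.15\pm0.12$ and gives the total error. Dots mark entries not reproduced here.}
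\label{out}
\begin{ruledtabular}
\begin{tabular}{lccccc|cccc}
mode & unit & \cite{sr} & \cite{bs} & \cite{pqcd} & \cite{rqm} & ${\cal B}r/a_1^2$ & ${\cal B}r$ & $f_L$ & $f_\perp$\\ \hline
$D_s\rho$ & $10^{-9}$ & 1.26 & 2.62 & 3.33 & $\cdots$ & 1.20(12)(12) & 1.59(40) & 0.43(6) & 0.10(2)\\
$D_sK^\ast$ & $10^{-10}$ & 0.82 & 1.67 & 1.86 & 1.01 & 0.69(10)(4) & 0.91(24) & 0.38(4) & 0.08(2)\\
$D_d\rho$ & $10^{-10}$ & 0.42 & 1.13 & 1.32 & 0.65 & 0.68(14)(9) & 0.89(29) & 0.45(8) & 0.15(5)\\
$D_dK^\ast$ & $10^{-11}$ & $\cdots$ & 0.77 & 0.80 & 0.48 & 0.40(10)(4) & 0.52(17) & 0.39(6) & 0.14(6)
\end{tabular}
\end{ruledtabular}
\end{table}

We discuss these results in five points.

(1) The $D_s\rho$ rate is about half the pQCD value, which would require $a_1=1.67$. The width formula of Ref.~\cite{pqcd} has a factor $1/12\pi$, twice that for a single channel, so we read its numbers as charge-summed. Otherwise the discrepancy doubles.

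Our rates are compatible with those quoted from Ref.~\cite{rqm}, but the amplitudes differ. That model has $V(0)=0.61$ and $A_1(0)=0.43$, whereas the lattice gives 1.40 and 0.52. The polarization fractions, evaluated at $s=m_V^2$, are independent of $a_1$. We find that more than half of the $\rho$ mesons are transverse.

(2) Reference~\cite{lat} also lists form factors $F_2$ and $F_3$ that would determine $H_0$. We have two reasons not to use them.

First, its Euclidean Eq.~(8), from which they are extracted, has the same relative signs as its Minkowski Eqs.~(3) and (24). The continuation $\delta_{\mu\nu}\to-g_{\mu\nu}$ should reverse the sign of $F_{2,3}$ relative to $F_1$. The two readings are
\begin{equation}
\sqrt s\,H_0=Q^0F_1\mp p^2\Big(\frac{F_2}{m}+\frac{MF_3}{m^2}\Big).
\label{pm}
\end{equation}
The upper sign gives ${\cal B}r(J/\psi\to D_s^-e^+\nu)=2.00\times10^{-10}$, matching the $1.99(14)\times10^{-10}$ obtained there from the same fit. The lower sign gives $3.7\times10^{-10}$.

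Second, the zero-recoil data obey $F_1=F_2+F_3$ on the two coarser ensembles, though not on the finest. For $D_s$ the two sides are 1.350 and 1.349 on one, and 1.161 and 1.159 on the other. This equality says that the time-time component of their Eq.~(8) vanishes, as it must for a $J/\psi$ at rest. It is not a constraint on the physical form factors, and it suggests that the fitted $F_{2,3}$ absorb an unphysical polarization.

We cannot settle either point from the published material. Neither affects $F_0$, and $F_1$ can be affected only at order $p^2/m^2$. At $s=m_\rho^2$ the two signs give $H_0/H_\parallel=0.85$ and 1.78, while Eq.~(\ref{h0}) gives 1.35. They would change our $D_s\rho$ entry from 1.20 to 0.89 and 1.58. Even the larger value needs $a_1=1.45$ to reach the pQCD result. The transverse part alone, which needs no spin symmetry, is $0.72(7)\,a_1^2\times10^{-9}$ for a narrow $\rho$.

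Equation~(\ref{h0}) also predicts ${\cal B}r(J/\psi\to D_s^-e^+\nu)=(2.7\pm0.4)\times10^{-10}$ for one charge state, above the final value $1.90(8)\times10^{-10}$ of Ref.~\cite{lat}. A lattice calculation of $\langle P\rangle$ would test this directly.

(3) The ratio of nonleptonic to semileptonic rates is known much better than either rate, because $m_\rho^2$ lies near the center of the semileptonic spectrum. For $D_s$, the quantity $w(m_\rho^2)/\int w\,ds$ equals $0.926$ GeV$^{-2}$ with Eq.~(\ref{h0}). With the two signs in Eq.~(\ref{pm}) it equals 0.940 and 0.905 GeV$^{-2}$. This spread of 2.3\%, the lattice errors (2.6\%) and an assigned 2\% for the line shape give
\begin{equation}
R=\frac{{\cal B}r(J/\psi\to D_s\rho)}{{\cal B}r(J/\psi\to D_se\nu)}=(2.20\pm0.09)\,a_1^2 .
\end{equation}
A measurement of $R$ would thus determine $a_1$ with a theoretical error of 2\%. Appendix~\ref{appB} shows, without lattice input or spin symmetry, that $R\le3.3\,a_1^2$ for a narrow $\rho$ and arbitrary convex form factors.

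(4) To evaluate Eq.~(\ref{third}), we take the Cabibbo-favored nonleptonic part of Eqs.~(2.14) and (5.4) of Ref.~\cite{incl}, with its inputs. Summed over $c$ and $\bar c$, it is
\begin{equation}
\frac{G_F^2m_c^5|V_{cs}V_{ud}|^2}{192\pi^3\Gamma_\psi}
\Big[1.89\,(3C_1^2+3C_2^2+2C_1C_2)+0.152\,(3C_1^2+3C_2^2+10C_1C_2)\Big].
\end{equation}
For $C_1=1.124$ and $C_2=-0.280$ this equals $1.03\times10^{-8}$, so that
\begin{equation}
{\cal B}r(J/\psi\to D_s\rho+{\rm c.c.})\ \le\ 3.4\times10^{-9}.
\label{ceil}
\end{equation}
At this order, nonfactorizable effects of any kind can do little more than double our prediction. The pQCD value and its $D_s^\ast\rho$ partner would take 97\% of the inclusive rate, leaving almost nothing for the pion, color-suppressed and multibody modes. The value $5.1\times10^{-9}$ of Ref.~\cite{bsw} exceeds the bound.

Equation~(\ref{ceil}) is a leading-order result. It becomes $4.0\times10^{-9}$ with Wilson coefficients at $\mu=1$ GeV. It becomes $4.1\times10^{-9}$ if the factor 2 in Eq.~(\ref{two}) is multiplied by the physical ratio of momenta, 0.76. It also inherits the uncertainty of the heavy quark expansion at the charm mass.

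(5) The largest uncertainty of the absolute $D_s$ rates is now $a_1$, which we have not calculated. Its range and the 20\% variation of $\hat m$ are estimates, not bounds. The lattice input has $m_\pi\simeq300$ MeV and only three lattice spacings. The associated systematic errors are not quantified in Ref.~\cite{lat} and are not included here. An overall shift of the form factors would cancel in $R$ and in the polarization fractions.

\section{Summary}
\label{sec4}

We have calculated the $J/\psi\to D_{s,d}\rho$ and $D_{s,d}K^\ast$ decays from lattice transverse form factors, $\tau$ data and a spin symmetry relation for the longitudinal amplitude. Within factorization, the hadronic part of the $D_s\rho$ rate has an estimated error of 14\%, and its ratio to the semileptonic rate an error of 4\%. The charge-summed branching ratio is $(1.6\pm0.4)\times10^{-9}$. Independently of factorization, the spin symmetry limit allows this mode at most one third of the inclusive $c\to su\bar d$ rate. That ceiling is about 200 times below the present experimental limit.

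\appendix
\section{Building blocks of the branching ratios}
\label{appA}

All quantities are in powers of GeV. The inputs give $N_s=1.626\times10^{-11}$, $N_d=8.684\times10^{-13}$, $Z_\rho=2.495$ and $Z_{K^\ast}=0.1263$. At $s=m_V^2$:
\begin{center}
\begin{tabular}{l|cccccc}
 & $p$ & $H_\parallel$ & $H_\perp$ & $H_0$ & $w$ & $\eta$\\ \hline
$D_s\rho$ & 0.6628 & 3.031 & 1.411 & 4.095 & 15.59 & 0.95\\
$D_sK^\ast$ & 0.5569 & 3.193 & 1.264 & 3.796 & 16.83 & 1\\
$D_d\rho$ & 0.7535 & 2.664 & 1.625 & 3.962 & 15.93 & 0.98\\
$D_dK^\ast$ & 0.6652 & 2.826 & 1.551 & 3.651 & 18.05 & 1
\end{tabular}
\end{center}

For the semileptonic integral, write $w=\sqrt{1-x}\,G(x)$ with $x=s/s_-$. Quartic interpolation of $G$ at $x=0,\frac14,\frac12,\frac34,1$ gives $\int w\,ds=s_-\sum_i c_iG_i$. For $D_s$, with $s_-=1.2736$:
\begin{center}
\begin{tabular}{l|ccccc|cc}
$c_i$ & 0.0791 & 0.3017 & 0.1062 & 0.1662 & 0.0135 & $\int w\,ds$ & $w(m_\rho^2)$\\ \hline
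$G_i$, Eq.~(\ref{h0}) & 6.70 & 13.89 & 22.50 & 32.99 & 45.90 & 16.83 & 15.59\\
$G_i$, Eq.~(\ref{pm}), upper & 0.38 & 7.70 & 17.10 & 29.34 & 45.90 & 12.31 & 11.57\\
$G_i$, Eq.~(\ref{pm}), lower & 16.23 & 21.76 & 29.07 & 37.37 & 45.90 & 22.63 & 20.48
\end{tabular}
\end{center}
The last two rows use $F_2=0.09-0.05s-0.03s^2$ and $F_3=2.55+0.17s+1.14s^2$ \cite{lat}.

For $\eta$ we take a $P$-wave Breit--Wigner form \cite{ks}. The $\tau$ spectrum is then proportional to
\begin{equation}
n(s)=\frac{k(s)\,\beta^3}{(m_\rho^2-s)^2+\big[\Gamma_\rho\,s\,\beta^3/(m_\rho\beta_\rho^3)\big]^2},\qquad
\beta^2=1-\frac{0.0754}{s},
\end{equation}
where $\beta_\rho=\beta(m_\rho^2)$. The trapezoidal rule with step 0.1 has the following terms for $D_s$:
\begin{center}
\begin{tabular}{l|cccccccccccc}
$s$ & 0.1&0.2&0.3&0.4&0.5&0.6&0.7&0.8&0.9&1.0&1.1&1.2\\ \hline
$n$ & 0.5&3.0&6.8&15.5&39.1&55.7&25.4&11.0&5.7&3.3&2.1&1.4\\
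$w/k$ & 8.5&10.3&12.1&13.8&15.5&17.2&18.7&20.0&20.9&21.1&19.7&15.2
\end{tabular}
\end{center}
The points with $s\ge1.3$, where $w=0$, add 3.9 to $\sum n$. The average of $w/k$ is 16.4 and its value at $m_\rho^2$ is 17.2, so $\eta=0.95$. The same sum for $D_d$ gives $17.3/17.6=0.98$.

\section{A bound for arbitrary convex form factors}
\label{appB}

Write Eq.~(\ref{wdef}) as $w=p\,\phi_1^2+sp\,\phi_2^2+sp^3\phi_3^2$, with $\phi_1=\sqrt s|H_0|$, $\phi_2=\sqrt2|F_1|$ and $\phi_3=\sqrt2|F_0|/m$. Assume only that each $\phi_i$ is convex on $[0,s_-]$, as linear, pole and dipole shapes are.

Let $\omega(x)$ be a probability density on $[0,1]$ with mean $\bar x$ and variance $\sigma^2$. Put $x_\rho=m_\rho^2/s_-=0.472$ and $r(x)=1+(x_\rho-\bar x)(x-\bar x)/\sigma^2$. If $r\ge0$, then $\omega r$ is a probability density with mean $x_\rho$. The Jensen and Cauchy--Schwarz inequalities give
\begin{equation}
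\phi(x_\rho)^2\le\Big(\int\omega r\phi\,dx\Big)^2\le
\Big[1+\frac{(x_\rho-\bar x)^2}{\sigma^2}\Big]\int\omega\phi^2dx ,
\end{equation}
with equality for $\phi\propto r$.

Apart from powers of $s_+-s$, the three weights $p$, $sp$ and $sp^3$ are proportional to the densities
\begin{equation}
\tfrac32(1-x)^{1/2},\qquad \tfrac{15}{4}x(1-x)^{1/2},\qquad \tfrac{35}{4}x(1-x)^{3/2}.
\end{equation}
These have $(\bar x,\sigma^2)=(\frac25,\frac{12}{175})$, $(\frac47,\frac{8}{147})$ and $(\frac49,\frac{40}{891})$. In each case the linear function $r$ is positive at both endpoints. The products $\omega(x_\rho)[1+(x_\rho-\bar x)^2/\sigma^2]$ are 1.17, 1.52 and 1.61.

Restoring the powers of $s_+-s$ costs at most a factor $[(s_+-m_\rho^2)/(s_+-s_-)]^{3/2}=1.042$. Adding the three terms, we find
\begin{equation}
\frac{w(m_\rho^2)}{\int w\,ds}\le\frac{1.042\times1.61}{s_-}=1.32\ {\rm GeV}^{-2}.
\end{equation}
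Multiplying by $Z_\rho a_1^2$ gives $R\le3.3\,a_1^2$.

\end{document}
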